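\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\empt}{\varnothing}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}

\title{The $k$-color poset Ramsey number of the $j$-diamond is $k\alpha(j)$,
with at most finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R_k(D_j)$ be the least $n$ for which every $k$-coloring of the
$n$-dimensional Boolean lattice has a monochromatic induced $j$-diamond, and
let $\alpha(j)\sim\log_2 j$ be the least $m$ with
$\binom{m}{\lfloor m/2\rfloor}\ge j$. Coloring by levels shows that
$R_k(D_j)\ge k\alpha(j)$. Bohman, Cong, Dubroff, Huang, Li and Ngo recently
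proved $R_k(D_j)\le jk$, which matches this for $j\le 4$. We prove that
$R_k(D_j)=k\alpha(j)$ for all $k$ when $j\ge 71$, and for all $j$ when $k=2$ or
$k$ exceeds an absolute constant. In particular $R_k(D_5)=R_k(D_6)=4k$ for
large $k$.
\end{abstract}

\section{Introduction}

Write $B_n$ for the lattice of subsets of an $n$-element set. Following
Axenovich and Walzer \cite{AW}, for a finite poset $P$ we let $R_k(P)$ be the
least $n$ such that, however the elements of $B_n$ are colored with $k$ colors,
some color class has an induced subposet isomorphic to $P$. A theorem of
M\'eroueh \cite{Mer} implies that $R_k(P)=O_P(k)$, but exact values are scarce.
The simplest lower bounds come from colorings that are constant on levels, and
these can be far from the truth: they give $R_2(B_n)\ge 2n$, whereas Gajdzica,
Hodor and Micek \cite{GHM} proved $R_2(B_n)=\widetilde\Omega(n^{3/2})$.

This paper concerns the $j$-diamond $D_j$, $j\ge2$, which is obtained from a
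$j$-element antichain by adding a least and a greatest element. Let
\[ \alpha(j)=\min\Big\{m:\binom{m}{\lfloor m/2\rfloor}\ge j\Big\}. \]
By Sperner's theorem, $\alpha(j)$ consecutive levels of a Boolean lattice
contain no induced $D_j$. Giving each color that many levels shows that
\[ R_k(D_j)\ge k\alpha(j). \]
For two colors, Axenovich and Winter \cite{AWi} proved
$R_2(D_j)\le\alpha(j)+\alpha(2j-1)\le 2\alpha(j)+2$. Upper bounds for more
colors were given by Katona, Mao, Ozeki and Wang \cite{KMOW} and by Bohman,
Cong, Dubroff, Huang, Li and Ngo \cite{BCDHLN}. The latter authors proved
$R_k(D_j)\le jk$. This determines $R_k(D_j)$ for $j\le4$, and they point to
$D_5$ as the first open case. We show that the lower bound is the correct one.

\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ such that, for $j\ge2$ and $k\ge1$,
\[ R_k(D_j)=k\alpha(j) \]
in each of the following cases:
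\textup{(a)} $k=2$; \ \textup{(b)} $j\ge71$; \ \textup{(c)} $k\ge k_0$.
\end{thm}

\begin{corollary}
The equality $R_k(D_j)=k\alpha(j)$ holds for all but finitely many pairs
$(j,k)$. In particular, $\lim_{k\to\infty}R_k(D_j)/k=\alpha(j)$ for every $j$,
and $R_k(D_5)=R_k(D_6)=4k$ for $k\ge k_0$.
\end{corollary}

We expect that there are no exceptions, but we have not proved this. The
theorem leaves out the pairs with $5\le j\le70$ and $3\le k<k_0$, and our $k_0$
comes from hypergraph Ramsey theory and is very large. For these pairs we have
the following bounds, which are smaller than $jk$ for every $j\ge5$.

\begin{prop}\label{prop:all}
For all $j$ and $k$ we have $R_k(D_j)\le k(\alpha(j)+1)$. Moreover,
$R_k(D_5)\le 14k/3$.
\end{prop}

Proposition~\ref{prop:all} is a routine adaptation of the min-max partition of
maximal chains, which Griggs, Li and Lu \cite{GLL} used to bound the Lubell mass
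of families with no weak copy of $D_j$. (The Lubell mass of a family is the
expected number of its members on a random maximal chain. For its use in poset
Ramsey theory see Cox and Stolee \cite{CS}.) Bounding the mass of each color
class separately cannot give Theorem~\ref{thm:main}. Indeed, if $m\ge4$ and
$j=\binom{m}{\lfloor m/2\rfloor}$, then deleting one set from each largest
level of $B_m$ leaves a family with no induced $D_j$ and with mass greater than
$m$.

Part (a) refines the argument of \cite{AWi}. For part (b) we use the fact that
the sets missing from a heavy color class must receive other colors, and we
pass the excess mass on to those colors. For part (c) we move through the
lattice while controlling a potential. Like the induction in \cite{BCDHLN},
the potential records which colors have already appeared below the current set.

\section{Preliminaries and proof of Theorem~\ref{thm:main}(a)}

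Since $\alpha(j)=j$ for $j\le3$, those cases are covered by \cite{BCDHLN}. So
we fix $j\ge4$ and put
\[ m=\alpha(j)\ge4,\qquad W=W_m=\binom{m}{\lfloor m/2\rfloor}\ge j. \]
Throughout, $|X|=n$ and $\chi$ is a coloring of $2^X$ with at most $k$ colors
and no monochromatic induced $D_j$. We consider only colors that are actually
used. To prove Theorem~\ref{thm:main} we must rule out $n=km$.

For $A\subseteq B$, the interval $[A,B]$ has \emph{dimension} $d=|B\setminus
A|$, its \emph{level $i$} consists of its sets of size $|A|+i$, and its
\emph{middle level} is level $\lfloor d/2\rfloor$. We write $A+x$ for
$A\cup\{x\}$. For a color $c$, let $\cU_c$ be the family of sets that contain a
set of color $c$, and let $\cL_c$ be the family of sets that are contained in
one. The following lemma is immediate, and it is the only way in which we use
the hypothesis on $\chi$.

\begin{lem}\label{lem:basic}
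If $A\subseteq B$, $A\in\cU_c$ and $B\in\cL_c$, then each level of $[A,B]$ has
fewer than $j$ sets of color $c$.
\end{lem}

We also record that, for $h\ge2$,
\begin{equation}\label{eq:binom}
\binom{2h+2}{h-1}=\frac{2h(2h+1)}{(h+2)(h+3)}\binom{2h}{h}\ge\binom{2h}{h}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $k=2$, $n=2m$, $h=\lfloor m/2\rfloor$ and $s=\lceil m/2\rceil-1$. Then
$\binom{2m-h}{s}\ge W$. This is clear for odd $m$, where $s=h$, and it follows
from \eqref{eq:binom} for even $m$.

Suppose that all $h$-sets have color $\chi(\empt)$ and all $(n-h)$-sets have
color $\chi(X)$, and let $M$ be an $m$-set. Two of the sets $\empt,M,X$ have the
same color, and the interval between them violates Lemma~\ref{lem:basic}. So,
taking complements if necessary, we may assume that some $h$-set $A_0$ has a
color other than $\chi(\empt)$. Then $A_0\in\cU_c$ for both colors $c$.

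At least $W$ sets in $[A_0,X]$ have size $n-s$. By Lemma~\ref{lem:basic} one of
them, $B$, has a color other than $\chi(X)$, so $B\in\cL_c$ for both $c$. In
the same way, some $s$-set $A\subseteq B$ has a color other than $\chi(\empt)$.
The interval $[A,B]$ has dimension $2h+2$, so its middle level has at least
$2W$ sets. At least $j$ of them have the same color, contradicting
Lemma~\ref{lem:basic}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(b)}

Let $P_0\subset\dots\subset P_n$ be a uniformly random maximal chain in $2^X$.
We refer to the indices as \emph{times}. For each color $c$ define
\[ \tau_c=\min\{t:P_t\in\cU_c\},\qquad \sigma_c=\max\{t:P_t\in\cL_c\},\qquad
d_c=\sigma_c-\tau_c. \]
Let $I_c=[\tau_c,\sigma_c]$, a possibly empty interval of times. If
$\chi(P_t)=c$ then $t\in I_c$. Let $\cH_c$ consist of $\tau_c$, $\sigma_c$ and
all $P_t$ with $t\le\tau_c$ or $t\ge\sigma_c$. Given $\cH_c$ with $d_c\ge0$,
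the rest of the chain is a uniformly random maximal chain of
$Q_c=[P_{\tau_c},P_{\sigma_c}]$. Hence Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:prob}
\Pr\big(\chi(P_{\tau_c+i})=c\mid\cH_c\big)\le(j-1)\binom{d_c}{i}^{-1}
\qquad(0\le i\le d_c).
\end{equation}
To sum these bounds, define
\[ S_r(d)=\sum_{i=r}^{d-r}\binom di^{-1},\qquad
\lambda_m(d)=\min_{3\le r<d/2}\big(2r+W_mS_r(d)\big). \]

\begin{lem}\label{lem:sums}
If $d>2r\ge2$ then $S_r(d+1)\le S_r(d)$. If $d>\max(m,6)$ then
$\lambda_{m+2}(d+2)\le\lambda_m(d)+2$. For $m\ge9$ we have
\[ \lambda_m(d)\le
\begin{cases}
m&\text{if } d\ge m+2,\\
m-1&\text{if } d\ge m+4,\\
m-2&\text{if } d\ge m+6,\\
m-9/2&\text{if } d\ge m+17\text{ and }m\ge11.
\end{cases} \]
\end{lem}

\begin{proof}
Summing the identity
$\binom{d+1}{i}^{-1}+\binom{d+1}{i+1}^{-1}=\frac{d+2}{d+1}\binom di^{-1}$ over
$r\le i\le d-r$ gives
\[ 2S_r(d+1)=\frac{d+2}{d+1}S_r(d)+\frac{d+1-r}{d+1}\cdot2\binom dr^{-1}
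\le2S_r(d). \]
For $d>m$ we have
\[ \frac{W_{m+2}}{W_m}\le4\,\frac{m+2}{m+3}\le4\,\frac{d+1}{d+2}
\le\binom{d+2}{i+1}\Big/\binom di, \]
so $W_{m+2}S_{r+1}(d+2)\le W_mS_r(d)$ term by term. This proves the first two
statements. They reduce the third to the following values, for which we take
$r=4$ in $\lambda_{10}(12)$ and $r=3$ elsewhere:
\[ \begin{array}{llll}
\lambda_9(11)<8.84,&\lambda_9(13)<7.58,&\lambda_9(15)<6.92,&
\lambda_{11}(28)<6.4,\\[2pt]
\lambda_{10}(12)<9.93,&\lambda_{10}(14)<8.39,&\lambda_{10}(16)<7.42,&
\lambda_{12}(29)<6.7.
\end{array} \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
The chain has $n+1$ sets, so it suffices to bound the expected number of them
that have color $c$, given $\cH_c$. This is at most $m+1$ if $d_c\le m$. For
$d_c>m$, by \eqref{eq:prob} and Lemma~\ref{lem:sums}, it is at most
$2r+(j-1)S_r(m+1)$ whenever $1\le r\le m/2$. For $m=4,5,6$ the choice $r=2$
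gives at most $5$, $5.65$ and $6.9$. For $m\ge7$ we get
$\lambda_m(m+1)\le m+1$, because $\lambda_7(8)<8$ and $\lambda_8(9)<9$. Finally,
for $j=5$ the expectation is at most $4$ if $d_c\le3$, at most $14/3$ if
$d_c=4$, and at most $2+4S_1(5)=4.4$ if $d_c\ge5$.
\end{proof}

For the rest of this section let $j\ge71$, so that $m\ge9$. Call a color $c$
\emph{short} if $d_c<m$, \emph{medium} if $d_c\in\{m,m+1\}$, and \emph{long} if
$d_c\ge m+2$. The colors pay for the times $0,\dots,n$ according to the
following rules.
\begin{enumerate}
\item A short color $c$ \emph{reserves} the $m$ times
$\tau_c,\dots,\tau_c+m-1$, which include $I_c$. A long color $c$ reserves the
first three and the last three times of $I_c$. A color pays $1$ for each time
that it reserves.
\item If an unreserved time lies in $I_c$ for exactly $\nu\ge1$ medium colors
$c$, then each of them pays $1/\nu$.
\item For any other time $t$ the color $\chi(P_t)$ is long, and it pays $1$.
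\end{enumerate}
The total payment is at least $n+1$. Write the payment of a medium color $c$ as
$p_c=d_c+1-\rho_c$. Each reserved time of $I_c$ contributes $1$ to the saving
$\rho_c$. Each \emph{shared} time, meaning one that also lies in $I_{c'}$ for
another medium color $c'$, contributes at least $1/2$.

A \emph{hole} of a medium color $c$ is a set in the middle level of $Q_c$ whose
color is not $c$. Say that $c$ is \emph{supported} if it has a hole whose color
$c'$ satisfies $I_{c'}\supseteq I_c$. This property is determined by $\cH_c$.
If $c$ is supported and $p_c>m$, then such a $c'$ must be long, since otherwise
all times of $I_c$ would be shared. We add one more rule.
\begin{enumerate}
\setcounter{enumi}{3}
\item If $c$ is supported and $p_c>m$, then one such $c'$ takes over the excess
$p_c-m$, and we call $c$ a \emph{client} of $c'$.
\end{enumerate}
Now short colors and supported medium colors pay at most $m$. The next two
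lemmas show that the remaining colors pay at most $m$ in expectation. Thus
$n+1\le km$, which proves Theorem~\ref{thm:main}(b).

We need an inequality of Bollob\'as and Thomason \cite{BT}: if a down-set in a
Boolean lattice contains a fraction $x$ of level $l$, then it contains at least
a fraction $x^{i/l}$ of level $i$, for $1\le i\le l$.

\begin{lem}
If $c$ is medium and not supported, then $\E(p_c\mid\cH_c)\le m$.
\end{lem}

\begin{proof}
Condition on $\cH_c$. The color $c'$ of a hole is either \emph{early}, meaning
$\tau_{c'}\le\tau_c\le\sigma_{c'}<\sigma_c$, or \emph{late}, meaning
$\tau_c<\tau_{c'}\le\sigma_c$. Which of these holds is determined by $\cH_c$.
The \emph{overlap} of $c'$ is $[\tau_c,\sigma_{c'}]$ in the first case and
$[\tau_{c'},\sigma_c]$ in the second. Let $o\ge1$ be the number of times in it.
Note that a late medium color has $\sigma_{c'}\ge\tau_c+1+m\ge\sigma_c$. So the
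rules give:
\begin{itemize}
\item[$(*)$] If $c'$ is medium, then all times of its overlap are shared.
Otherwise at least $\min(o,3)$ of them are reserved.
\end{itemize}

\emph{Case 1: $d_c=m$.} We need $\E\rho_c\ge1$. By Lemma~\ref{lem:basic} there
is a hole, of color $c'$ say. If $c'$ is early, its overlap includes all
$t\in I_c$ for which $P_t$ is contained in this hole. If $c'$ is late, it
includes all $t\in I_c$ for which $P_t$ contains the hole. With
$l=\lfloor m/2\rfloor$, in both cases
\[ \Pr(o\ge2)\ge\frac lm\ge\frac49,\qquad
\Pr(o\ge3)\ge\frac{l(l-1)}{m(m-1)}\ge\frac16. \]
By $(*)$ we have $\rho_c\ge1$ unless $o=1$ and $c'$ is medium, and then
$\rho_c\ge1/2$. So we may assume that this last outcome is possible. Then the
far end of $I_{c'}$ (that is, $\tau_{c'}$ if $c'$ is early and $\sigma_{c'}$ if
it is late) is determined by $\cH_c$. Hence $d_{c'}-o$ is a constant, which is
at least $m-1$. Consequently, whenever $o\ge3$ the color $c'$ is long and
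$\rho_c\ge3$. Therefore
\[ \E\rho_c\ge\frac12+\frac12\cdot\frac49+2\cdot\frac16>1. \]

\emph{Case 2: $d_c=m+1$.} We need $\E\rho_c\ge2$. The middle level of $Q_c$ is
at distance at least $5$ from both ends, and it has at least $11W/6$ sets. So
the fractions $q_1$ and $q_2$ of it that are early and late holes satisfy
$q_1+q_2\ge5/11$. Let $N_1$ count the $t\in I_c$ for which $P_t$ is contained
in an early hole, and let $N_2$ count those for which $P_t$ contains a late
hole. No time is counted twice. By $(*)$, either $I_c$ has three reserved
times, or every counted time is reserved or shared. Thus
$\rho_c\ge\frac12\min(N,6)$, where $N=N_1+N_2$, and it suffices to prove
$\E\min(N,6)\ge4$.

For $u\in\{1,2\}$ with $q_u>0$, the Bollob\'as--Thomason inequality (applied to
complements if $u=2$) gives $\Pr(N_u>i)\ge q_u^{i/5}$ for $0\le i\le5$. If only
one kind of hole occurs, then
\[ \E\min(N,6)\ge\sum_{i=0}^5(5/11)^{i/5}>4.19. \]
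If both kinds occur, then $N_1,N_2\ge1$ always, and
$\Pr(N\ge3)\ge(5/22)^{1/5}>2/3$. Also $N\ge6$ whenever the chain passes through
a hole. So $\E\min(N,6)\ge2+\frac23+3\cdot\frac5{11}>4$.
\end{proof}

\begin{lem}
If $c'$ is long, then its expected payment given $\cH_{c'}$, including the
payments for its clients, is at most $m$.
\end{lem}

\begin{proof}
Condition on $\cH_{c'}$ and put $d=d_{c'}$. By \eqref{eq:prob}, the expected
payment under rules 1 and 3 is at most $\lambda_m(d)$. Let $F$ be the payment
under rule 4. The excess of a client $c$ is at most $d_c+1-m\le2$. Suppose that
$I_c$ has $\pi_c$ \emph{private} times, meaning times that are neither reserved
nor shared. Then $p_c\le(m+2+\pi_c)/2$. So the excess is at most
$(\pi_c-m+2)/2$, and in particular $\pi_c\ge m-1$. Different clients have
disjoint sets of private times, all among the $d-5$ times of $I_{c'}$ that $c'$
does not reserve. Hence if there are $g\ge1$ clients, then
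\[ F\le\min\Big(2g,\ \frac{d-5-g(m-2)}2\Big). \]
Thus $F=0$ if $d\le m+3$, $F\le1$ if $d\le m+5$, and $F\le2$ if $d\le2m+5$. In
these cases we are done by Lemma~\ref{lem:sums}.

Now let $d\ge2m+6$. Fix an interval of times $[s,s+e]\subseteq I_{c'}$ with
$e\in\{m,m+1\}$. It equals $I_c$ for at most one client $c$, and if it does,
then the middle level of $[P_s,P_{s+e}]$ contains a set of color $c'$. That
middle level lies in some level $i$ of $Q_{c'}$, and it has at most $W$ sets if
$e=m$ and at most $2W$ sets if $e=m+1$. By symmetry and Lemma~\ref{lem:basic},
it contains a set of color $c'$ with probability at most $W^2/\binom di$ or
$2W^2/\binom di$, respectively. The corresponding excesses are at most $1$ and
$2$. So the expected total excess of the clients with $r\le i\le d-r$ is at most
\begin{equation}\label{eq:clients}
5W^2S_r(d).
\end{equation}

Suppose that $m\in\{9,10\}$. For a client $c$, the interval $I_c$ has no
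reserved time if $d_c=m$, and at most one if $d_c=m+1$. Hence every client has
$7\le i\le d-7$. So $\E F\le5W^2S_7(2m+6)$, which is less than $0.98$ for $m=9$
and less than $1.88$ for $m=10$. As $\lambda_m(d)\le m-2$, we are done.

Suppose that $m\ge11$. Since every client has private times, no client's
interval contains another's, so these intervals are ordered from left to right.
The first and the last client cost at most $4$ in total. Every other client's
interval has at least $3+(m-1)$ times of $I_{c'}$ on each side of it, so
$r\le i\le d-r$ with $r=m+7$. By Lemma~\ref{lem:sums},
$S_r(d)\le2/\binom{2r}r$. Also $\binom{2r}r\ge\binom{14}7W^2$. So
\eqref{eq:clients} is less than $1/2$, and $\E F\le9/2$. As
$\lambda_m(d)\le m-9/2$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(c)}

By part (b) only finitely many $j$ remain, so it suffices to rule out $n=km$
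for fixed $j\ge4$ and large $k$. Constants in this section may depend on $j$,
but not on $k$ or $\chi$. Let
$\{a,b\}=\{\lfloor m/2\rfloor,\lceil m/2\rceil\}$, in either order. Then
$a+b=m$ and $a,b\ge2$. Define the potential
\[ \Delta(A)=|A|-a\,|\{c:A\in\cU_c\}|-b\,|\{c:A\notin\cL_c\}|. \]
For $A\subseteq B$, a color $c$ \emph{enters} between $A$ and $B$ if
$A\notin\cU_c$ and $B\in\cU_c$. It \emph{leaves} between them if $A\in\cL_c$
and $B\notin\cL_c$. Each entry or departure is an \emph{event}. Since
$a,b\ge2$,
\begin{equation}\label{eq:events}
\#\{\text{events between $A$ and $B$}\}
\le\tfrac12\big(|B\setminus A|+\Delta(A)-\Delta(B)\big).
\end{equation}
Complementing all sets and exchanging $a$ and $b$ turns $\Delta$ into a
constant minus $\Delta$, so each statement below has a dual. If $\chi$ uses
$k'\le k$ colors and $n=km$, then
\begin{equation}\label{eq:total}
\Delta(X)-\Delta(\empt)=n-m(k'-1)\ge m.
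\end{equation}

Call an interval of dimension $y$ \emph{layered} if each of its levels
$2,\dots,y-2$ is monochromatic. Subintervals of a layered interval are layered.
We will see that $\Delta$ increases by at most $m-1$ across a layered interval.
To contradict \eqref{eq:total}, we then find a set $C$ such that
$\Delta(C)\le\Delta(\empt)$ and $[C,X]$ is layered.

The first step is to find layered intervals. Ramsey's theorem is not enough for
this, because the number of colors is linear in the dimension. We use the
canonical Ramsey theorem of Erd\H{o}s and Rado \cite{ER1}: for all $t$ and $z$,
every coloring of the $t$-subsets of a large enough ordered set admits a
$z$-subset $Z$ and a set $J\subseteq\{1,\dots,t\}$ such that two $t$-subsets of
$Z$ have the same color exactly when they agree in the positions indexed by
$J$. Note that if $J\ne\empt$, then at least $z-t+1$ colors occur on $Z$.

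\begin{lem}\label{lem:layer}
For all integers $y\ge2$ and $K\ge0$ there is $N_0=N_0(y,K)\ge2$ with the
following property. Suppose that $[A,B]$ has dimension $N\ge N_0$, that at most
$N$ colors appear in it, and that $\Delta(C)\ge\Delta(A)-K$ for all
$C\in[A,B]$. Then $[A,A\cup Y]$ is layered for some $Y\subseteq B\setminus A$
with $|Y|=y$.
\end{lem}

\begin{proof}
Let $V=B\setminus A$, and write $\varphi(C)=\chi(A\cup C)$ for $C\subseteq V$.
Say that $C$ \emph{catches} $c$ if it has $j$ subsets of equal size with
$\varphi$-color $c$. In that case $A\in\cL_c$ and $A\cup C\in\cU_c$, so by
Lemma~\ref{lem:basic} the color $c$ enters or leaves between $A$ and $A\cup C$.
By \eqref{eq:events},
\begin{equation}\label{eq:catch}
\text{every $C\subseteq V$ catches at most $|C|/2+K$ colors.}
\end{equation}

\emph{Claim. For all $r$ and $\eta>0$ there is $q$ such that the following
holds for large $N$. For each $S\subseteq V$ with $|S|\le r$, some $q$ colors
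account for the values $\varphi(S\cup e)$ of all but $\eta N^2$ of the pairs
$e\subseteq V\setminus S$.}

Regard each pair $e$ as an edge of color $\varphi(S\cup e)$. Let $L=120j$, and
suppose that $g$ colors have at least $f\ge L^2$ edges each. Form
$R\subseteq V\setminus S$ by including vertices independently with probability
$L/\sqrt f$. For each of the $g$ colors $c$, fix $f$ of its edges. If some
vertex $v_c$ is on at least $\sqrt f$ of them, then the number of these edges
at $v_c$ whose other end is in $R$ is binomial with mean at least $L$. If there
is no such vertex, then the number of the fixed edges inside $R$ has mean $L^2$
and variance at most $L^2+2L^3$. Let $C$ be the union of $S$, $R$ and the
chosen vertices $v_c$. In both cases Chebyshev's inequality shows that $C$
catches $c$ with probability at least $0.9$. Taking expectations in
\eqref{eq:catch} gives
\[ 0.9g\le\tfrac12\big(r+LN/\sqrt f+g\big)+K. \]
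As $f\le N^2$, it follows that $g\le K'N/\sqrt f$, where $K'$ depends only on
$j,r,K$. So the $g$th most frequent color has at most $L^2+(K'N/g)^2$ edges.
The colors other than the $q$ most frequent therefore cover at most
$L^2N+K'^2N^2/q$ edges, which proves the claim.

Next we build an end-homogeneous sequence, as in \cite{ER2}. For a large
constant $s$, we choose sets $V=V_0\supseteq\dots\supseteq V_s$ and elements
$v_i\in V_{i-1}\setminus V_i$ such that $|V_i|\ge\varepsilon_iN$ for constants
$\varepsilon_i>0$, and such that for every $S\subseteq\{v_1,\dots,v_{i-1}\}$
the color $\varphi(S+v_i+w)$ is the same for all $w\in V_i$. At step $i$, apply
the claim to each of the $2^{i-1}$ sets $S$, with $\eta$ so small that at least
half of the pairs in $V_{i-1}$ are not exceptional for any $S$. Let $v_i$ be a
vertex of $V_{i-1}$ that lies in at least $(|V_{i-1}|-1)/2$ of these pairs. Its
partners $w$ fall into at most $q^{2^{i-1}}$ classes according to the colors
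$\varphi(S+v_i+w)$. Let $V_i$ be the largest class.

For nonempty $T\subseteq\{v_1,\dots,v_s\}$, let $\psi(T)$ be the common value
of $\varphi(T+w)$ for $w\in V_s$. Then also $\varphi(T+v_i)=\psi(T)$ whenever
$v_i$ comes after all members of $T$. Put $z=2y+j+2K$. If $s$ is large enough,
there is a $z$-set $Z\subseteq\{v_1,\dots,v_s\}$ on whose $t$-subsets $\psi$ is
canonical for each $1\le t<y$. The union of $Z$ and $j$ elements of $V_s$
catches every value that $\psi$ takes on subsets of $Z$. By \eqref{eq:catch}
there are at most $(z+j)/2+K<z-t+1$ such values. So $\psi$ is constant on the
$t$-subsets of $Z$ for each $1\le t<y$, and any $y$-subset $Y$ of $Z$ has the
required property.
\end{proof}

We now study $\Delta$ along a maximal chain $P_0\subset\dots\subset P_y$ of a
layered interval. An event occurs \emph{at time $t$} if it occurs between
$P_{t-1}$ and $P_t$. To each event we attach a \emph{tile}, which carries the
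color of the event. The tile of an entry at time $t$ is $[t,t+a-1]$, and the
tile of a departure at time $t$ is $[t-b,t-1]$. Thus
\begin{equation}\label{eq:tiles}
\Delta(P_t)-\Delta(P_0)=t-(\text{total size of the tiles of events at times
$\le t$}).
\end{equation}

Let $a\le t\le y-b$ and $c=\chi(P_t)$. All $W$ sets in level $a$ of
$[P_{t-a},P_{t+b}]$ have color $c$. By Lemma~\ref{lem:basic}, either
$P_{t-a}\notin\cU_c$ or $P_{t+b}\notin\cL_c$, so $t$ lies in a tile of color
$c$. \emph{Assign} $t$ to one such tile. Call a tile \emph{full} if all of its
times are assigned to it. Full tiles are pairwise disjoint, and the levels
indexed by a full tile have the color of that tile.

\begin{lem}\label{lem:tiles}
Along a maximal chain of a layered interval the following hold.
\begin{enumerate}
\item[(i)] $\Delta(P_y)-\Delta(P_0)\le m-1$.
\item[(ii)] If $\Delta(P_y)\ge\Delta(P_0)-K$, then at most $K+m-1$ tiles are
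not full.
\item[(iii)] If $c$ enters at time $t\le y-j$ with a full tile, then
$P_{t+j}\notin\cL_c$. If $c$ leaves at time $t>j$ with a full tile, then
$P_{t-1-j}\notin\cU_c$.
\end{enumerate}
\end{lem}

\begin{proof}
At least $y-m+1$ times are assigned, so (i) and (ii) follow from
\eqref{eq:tiles}. For (iii), recall that tiles have size at least $2$. So the
$j$ sets in level $1$ of $[P_t,P_{t+j}]$, or in level $j-1$ of
$[P_{t-1-j},P_{t-1}]$, have color $c$. Now apply Lemma~\ref{lem:basic}.
\end{proof}

Call an interval of times $T\subseteq[a,y-b]$ \emph{perfect} if it meets only
full tiles. A \emph{block} is a run of $m$ consecutive times consisting of the
two tiles of one color. A \emph{braid} occurs only when $j=6$, and is a run of
$8$ consecutive times with colors $c,c,c',c',c,c,c',c'$, consisting of the four
tiles of $c$ and $c'$.

\begin{lem}\label{lem:perfect}
Apart from a bounded number of times at each end, a perfect interval $T$ is a
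concatenation of blocks and braids. On this part of $T$, the potential
$\Delta(P_t)$ takes one and the same value at all entry times and larger values
at all other times. Its value at the entry times is at most $\Delta(P_0)$.
\end{lem}

\begin{proof}
The interval $T$ is covered by disjoint tiles. Consider a color $c$ with a tile
far from the ends of $T$. By Lemma~\ref{lem:tiles}(iii), $c$ has two tiles,
both in $T$. Say that $c$ enters at time $\tau$ and leaves at time $\sigma+1$,
and put $d=\sigma-\tau$. The two tiles are full, so they are disjoint initial
and final segments of $[\tau,\sigma]$. If they are adjacent, they form a block.

Otherwise $d\ge m$, and Lemma~\ref{lem:basic} applied to $[P_\tau,P_\sigma]$
gives $\binom{d}{\lceil m/2\rceil-1}<j\le W$. This is impossible for odd $m$,
so $m=2h$. The gap between the two tiles is a union of tiles of size $h$, so
$d\ge3h-1$. By \eqref{eq:binom} this is impossible for $h\ge3$. So $h=2$ and
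$5\le d<j\le6$. Thus $j=6$ and the gap is a single tile. The color of that tile
does not form a block, so it has the same shape as $c$, and the two colors form
a braid.

Relative to its value at the first time, $\Delta(P_t)$ takes the values
$0,1,\dots,m-1$ along a block and $0,1,0,1,2,3,2,3$ along a braid. In both
cases it returns to $0$ at the next time. The zeros are exactly the entry
times.

Finally, let $s$ be one of these entry times. Its tile $[s,s+a-1]$ meets no
other tile, so the tile of any event after time $s$ lies to the right of it.
Hence the $s$ times $a,\dots,s+a-1$ are covered by tiles of events at times at
most $s$. By \eqref{eq:tiles}, $\Delta(P_s)\le\Delta(P_0)$.
\end{proof}

The next lemma lets us move upward without increasing $\Delta$. Its second part
allows us to pick up a prescribed element on the way.

\begin{lem}\label{lem:advance}
There is a constant $y_0$ such that the following hold whenever $[C,C\cup Y]$
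is layered of dimension $|Y|=y_0$.
\begin{enumerate}
\item[(i)] $\Delta(C\cup Z)\le\Delta(C)$ for some nonempty $Z\subseteq Y$.
\item[(ii)] If $x\notin C\cup Y$ and $[C+x,(C\cup Y)+x]$ is also layered, then
$\Delta((C\cup Z)+x)\le\Delta(C)$ for some $Z\subseteq Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a maximal chain $P=(P_t)$ of $[C,C\cup Y]$. Subtracting a constant from
$\Delta$, assume that $\Delta(C)=0$. For (i) we may suppose that
$\Delta(C\cup Y)>0$. Then at most $m-1$ tiles are not full. So for large $y_0$
there is a long perfect interval, and Lemma~\ref{lem:perfect} applies.

For (ii), let $P'_t=P_t+x$ and suppose that $\Delta(P'_t)\ge1$ for all $t$.
Since $\Delta(P'_t)\le\Delta(P_t)+1$, we have $\Delta(P_t)\ge0$ for all $t$,
and $\Delta(P'_0)=1$. By Lemma~\ref{lem:tiles}(ii), each of the two chains has
at most $m-1$ tiles that are not full. So for large $y_0$ there is a long
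interval of times that is perfect for both chains. We work far from its ends.

By Lemma~\ref{lem:perfect}, $\Delta(P'_t)=1$ exactly at the entry times of
$P'$. At an entry time $s$ of $P$ we have $\Delta(P_s)=0$, and hence
$\Delta(P'_s)=1$. Therefore $s$ is an entry time of $P'$ too, and no event
occurs between $P_s$ and $P'_s$. The color $c$ that enters $P'$ at time $s$
thus satisfies $P_s\in\cU_c$. Also $P_{s-1}\notin\cU_c$, because
$P'_{s-1}\notin\cU_c$. So $c$ is also the color that enters $P$ at time $s$.

Now let $s$ be the first time of a block or braid of $P$. The gaps between
successive entry times are $m$ for a block, and $2$ followed by $6$ for a
braid, in which case $m=4$. Since every entry time of $P$ is one of $P'$, the
chain $P'$ has a block at $s$ if $P$ does, and a braid starting at $s$ if $P$
does. For a block, the whole $m$-dimensional interval $[P_s,P'_{s+m-1}]$ has
color $c$. For a braid, the bottom, the top and all six sets in level $1$ of
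$[P_s,P'_{s+5}]$ have color $c$, and $j=6$. Both contradict
Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Suppose that $n=km$ with $k$ large.

\emph{Step 1: $\Delta$ has bounded range.} Let $n_0=N_0(y_0,0)$. Given $A$,
take a maximal $A'\supseteq A$ with $\Delta(A')\le\Delta(A)$, and put
$N=|X\setminus A'|$. Then $\Delta(C)>\Delta(A')$ for all $C\supsetneq A'$.
Every color in $[A',X]$ other than $\chi(X)$ leaves between $A'$ and $X$, so by
\eqref{eq:events} at most $1+N/2$ colors appear there. If $N\ge n_0$, then
Lemmas~\ref{lem:layer} and~\ref{lem:advance}(i) contradict the maximality of
$A'$. So $N<n_0$, and $\Delta(X)\le\Delta(A')+N\le\Delta(A)+n_0$. Dually,
$\Delta(A)\le\Delta(\empt)+n_0$. By \eqref{eq:total}, any two values of
$\Delta$ therefore differ by at most $K=2n_0$.

From now on the hypothesis on $\Delta$ in Lemma~\ref{lem:layer}, and in its
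dual, holds for every interval with this $K$.

\emph{Step 2: a layered interval at the top.} Let $y$ be a constant to be
chosen in Step 4. At most $k\le n$ colors appear in $2^X$. So for large $k$ the
dual of Lemma~\ref{lem:layer} gives a layered interval $[M,X]$ of dimension
$y$. Fix a maximal chain in it.

Consider the colors $c\ne\chi(X)$ with $M\in\cU_c\cap\cL_c$. Each of them
leaves along this chain. By Lemma~\ref{lem:tiles}(ii), at most $K+m-1$ of them
do so with a tile that is not full. By Lemma~\ref{lem:tiles}(iii) the others
leave by time $j$, and as their tiles are disjoint there are at most $j$ of
them. So $M\in\cU_c\cap\cL_c$ for at most $K+m+j$ colors $c$ in all.

Any other color that appears in an interval $[A,B]$ either enters between $M$
and $M\cup B$ or leaves between $M\cap A$ and $M$. By \eqref{eq:events}, the
number of colors in $[A,B]$ is therefore at most
\begin{equation}\label{eq:few}
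K_1+\tfrac12\big(|B\setminus M|+|M\setminus A|\big),\qquad
\text{where } K_1=2K+m+j.
\end{equation}
It is important that $K_1$ does not depend on $y$.

\emph{Step 3: approaching $M$.} Let $n_1=\max(2K_1,n_0)$, and take a maximal
$C_0\subseteq M$ with $\Delta(C_0)\le\Delta(\empt)$. Suppose that
$N=|M\setminus C_0|\ge n_1$. Then by \eqref{eq:few} at most $N$ colors appear
in $[C_0,M]$, and Lemmas~\ref{lem:layer} and~\ref{lem:advance}(i) contradict
maximality. So $|M\setminus C_0|<n_1$.

\emph{Step 4: picking up the rest of $M$.} Set
\[ n_2=\max\big(2K_1+n_1+n_1y_0,\ N_0(y_0,K)\big),\quad
n_3=\max\big(n_2,\ N_0(n_2,K)\big),\quad y=n_3+n_1y_0. \]
Suppose that $C\supseteq C_0$ satisfies $\Delta(C)\le\Delta(\empt)$ and
$|C\setminus M|\le n_1y_0$, and let $x\in M\setminus C$. For any
$V\subseteq X\setminus(M\cup C)$ with $|V|\ge n_2$, the bound \eqref{eq:few}
shows that at most $|V|$ colors appear in each of $[C,C\cup V]$ and
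$[C+x,(C\cup V)+x]$.

Start with $|V|=n_3$. Applying Lemma~\ref{lem:layer} to the first interval, we
shrink $V$ to size $n_2$ so that this interval is layered. Applying it to the
second, we shrink $V$ further to a set $Y$ of size $y_0$ for which both
intervals are layered. Lemma~\ref{lem:advance}(ii) now gives a set
$C'\supseteq C+x$ with $\Delta(C')\le\Delta(\empt)$ and
$|C'\setminus M|\le|C\setminus M|+y_0$.

Starting from $C_0$, we repeat this fewer than $n_1$ times and reach a set
$C\supseteq M$ with $\Delta(C)\le\Delta(\empt)$. The interval $[C,X]$ lies in
$[M,X]$, so it is layered. By Lemma~\ref{lem:tiles}(i),
\[ \Delta(X)\le\Delta(C)+m-1\le\Delta(\empt)+m-1, \]
which contradicts \eqref{eq:total}.
\end{proof}

\end{document}
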